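\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Nloc}{N_{\mathrm{loc}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
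\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{vojta}{Vojta's inequality}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Locally soluble fibres over Fano orbifold lines]
{Locally soluble fibres over an arbitrary Fano orbifold line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of everywhere locally soluble fibres in a family of
varieties over the projective line whose orbifold base is Fano. We obtain
the power of the height and the logarithmic saving predicted by Browning,
Lyczak and Smeets, over any number field and for any configuration of
multiple fibres. They had treated at most two multiple fibres, lying above
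rational points, over $\QQ$. We also answer their question about thin
sets, and for three multiple fibres we prove their conjectured asymptotic
formula over all sufficiently large number fields. When there are three
multiple fibres that are not all divisible, the proofs use Vojta's
inequality, a proof of which has recently been announced.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth, proper and geometrically irreducible variety over a
number field $k$. As in \cite{BLS}, a dominant morphism $\pi:X\to\PP^1$ is
called a \emph{standard fibration} if its generic fibre is geometrically
integral. This paper concerns the effect of multiple fibres on
\[
\Nloc(\pi,B)=\#\{x\in\PP^1(k): H(x)\leq B,\ X_x(\mathbf A_k)\neq\emptyset\}.
\]
Here $H$ is the usual height relative to $k$, so that the number of points
of height at most $B$ has order $B^2$.

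For $b\in\PP^1(\bar k)$, let $m_b$ be the least multiplicity of an
irreducible component of $X_b$, and let $I_b$ be the set of components
with this multiplicity. If $b$ lies above the closed point $D$, let
$\delta_D(\pi)$ be the proportion of elements of $\Gal(\bar k/k(b))$ that
fix a member of $I_b$. We put
\[
\Delta(\pi)=\sum_D(1-\delta_D(\pi)),\qquad
\partial_\pi=\sum_b\Big(1-\frac1{m_b}\Big)[b],\qquad
\chi=2-\deg\partial_\pi .
\]
These definitions also make sense when $X$ is only normal. The fibre $X_b$
is \emph{multiple} if $m_b>1$, and the orbifold base
$(\PP^1,\partial_\pi)$ of Campana \cite{Ca} is \emph{Fano} if $\chi>0$.

Loughran and Smeets \cite{LS} proved that
$\Nloc(\pi,B)\ll B^2/(\log B)^{\Delta(\pi)}$. For a Fano base, Browning,
Lyczak and Smeets \cite[Conj.~1.5]{BLS} proposed an asymptotic formula of
the shape
\begin{equation}\label{eq:conj}
\Nloc(\pi,B)\sim c_\pi\frac{B^{\chi}}{(\log B)^{\min_v\Delta(\pi_v)}}.
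\end{equation}
To explain the notation, let $\theta:\PP^1\to\PP^1$ be the universal cover
of the orbifold base and let $G$ be its group of deck transformations.
Each $v\in H^1(k,G)$ gives a twist $\theta_v:C_v\to\PP^1$, and
$\pi_v:X_v\to C_v$ is the normalised pullback of $\pi$ along $\theta_v$.
Their main results \cite[Thms.~1.2 and 1.3]{BLS} give an upper bound of
this shape when $k=\QQ$ and all multiple fibres lie above $0$ and
$\infty$.

This leaves a pair of conjugate multiple fibres, and three multiple fibres
with multiplicities $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Three
double fibres lead to squareful solutions of $a+b=c$. The exponent $3/5$
of Browning and Van Valckenborgh \cite{BV} for that problem was lowered by
Heath-Brown \cite{HB}, and an asymptotic formula of order $B^{1/2}$ has
just been obtained in \cite{Sq}. For a fixed generalised Fermat equation
with one of these signatures, the solutions were parametrised by Beukers
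\cite{Be} and counted by Arango-Pi\~neros \cite{AP}. These works count
points on the base, and so they do not address the logarithm in
\eqref{eq:conj}.

\subsection{Upper bounds}

Call $v$ \emph{admissible} if the fibre of $\pi$ above some point of
$\theta_v(C_v(k))$ is smooth and everywhere locally soluble. If there is
no such $v$ then $\Nloc(\pi,B)=O(1)$. We discard this case and put
\[
\Theta(\pi)=\min_{v\text{ admissible}}\Delta(\pi_v).
\]
This is at least as large as the exponent of $\log B$ in \eqref{eq:conj}.
Our main result removes every restriction on the multiple fibres and on
the ground field.

\begin{thm}\label{t:main}
Let $\pi:X\to\PP^1$ be a standard fibration over a number field, with
$\deg\partial_\pi<2$. Then
\[
\Nloc(\pi,B)\ll\frac{B^{2-\deg\partial_\pi}}{(\log B)^{\Theta(\pi)}}.
\]
\end{thm}

Implied constants may always depend on $k$ and $\pi$, and on $\ve$ where
it occurs. In particular \cite[Conj.~1.1]{BLS} holds without its factor
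$B^\ve$.

It can happen that $\Theta(\pi)<\Delta(\pi)$, and it is asked in
\cite[\S1.3]{BLS} whether a thin set accounts for the difference. We show
that it does. Write $\Nloc(\pi,B;Z)$ for the count restricted to
$x\notin Z$.

\begin{thm}\label{t:thin}
In the setting of Theorem~\ref{t:main} there is a thin set
$Z\subset\PP^1(k)$ such that
\[
\Nloc(\pi,B;Z)\ll\frac{B^{2-\deg\partial_\pi}}{(\log B)^{\Delta(\pi)}}.
\]
\end{thm}

One step of the argument uses the following statement, in which $h$ is a
logarithmic height and $N^{(1)}_S(D,P)$ is the sum of $\log\Nm\fp$ over
the primes $\fp\notin S$ at which $P$ meets $D$ on a fixed model.

\begin{vojta}
Let $V$ be a smooth projective variety over $k$, let $D$ be a normal
crossings divisor and let $A$ be a big divisor. Let $S$ be a finite set of
places and let $\ve>0$. Then there is a proper closed subset $W\subset V$
such that
\[
h_{K_V+D}(P)\leq N_S^{(1)}(D,P)+\ve h_A(P)+O(1)
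\qquad\text{for all }P\in V(k)\setminus W.
\]
\end{vojta}

This is the case of rational points in \cite[Conj.~2.3]{Vo}. A proof was
announced in December 2026 in the preprint \cite{OA}. We use it as a black
box and have not verified that proof, so we record exactly where it is
needed. Call $X_b$ \emph{divisible} if $m_b$ divides the multiplicity of
each of its components.

\medskip
\emph{Theorems~\ref{t:main}, \ref{t:thin} and \ref{t:asymp} depend on
Vojta's inequality only when there are three geometric multiple fibres
and these are not all divisible.}
\medskip

Thus they are independent of it when there are at most two geometric
multiple fibres. By Kodaira's classification, the same is true for all
fibrations into curves of genus one.

\subsection{Asymptotic formulae}

Suppose that $\pi$ has three geometric multiple fibres, or two with the
same multiplicity. Then no $\pi_v$ has a multiple fibre. Let $N_v(B)$ be
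the contribution to $\Nloc(\pi,B)$ from $\theta_v(C_v(k))$. There may be
infinitely many admissible twists, but our estimates are uniform enough to
sum over them.

\begin{thm}\label{t:asymp}
Assume that $\chi>0$ and that $\pi$ has three geometric multiple fibres,
or two with the same multiplicity.
\begin{enumerate}
\item[(a)] Suppose that $N_v(B)\sim c_vB^\chi/(\log B)^{\Theta(\pi)}$,
with $c_v>0$, for each admissible $v$ with $\Delta(\pi_v)=\Theta(\pi)$.
Then $c_\pi=\sum_vc_v$ converges and
\[
\Nloc(\pi,B)\sim c_\pi\frac{B^\chi}{(\log B)^{\Theta(\pi)}}.
\]
\item[(b)] If $\Theta(\pi)=0$ then $\Nloc(\pi,B)\sim c_\pi B^\chi$, with
$c_\pi>0$.
\item[(c)] There is a finite extension $k_0/k$ such that \eqref{eq:conj}
holds over every number field containing $k_0$.
\end{enumerate}
\end{thm}

\subsection{Further questions}

We do not prove a matching lower bound when $\Theta(\pi)>0$. In the
setting of Theorem~\ref{t:asymp}, such a bound would follow from the
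conjecture of Loughran and Smeets \cite[Conj.~1.6]{LS} for a single twist
attaining $\Theta(\pi)$; see Remark~\ref{r:LS}. That conjecture concerns
fibrations without multiple fibres. It is open in general, although
Loughran and Matthiesen \cite{LM} have proved it over $\QQ$ when the
non-split fibres lie above rational points. If there is one multiple
fibre, or two of different multiplicities, we make no claim that
$\Theta(\pi)$ is optimal.

\subsection{Summary of the paper}

Section~\ref{s:orb} describes the twists and Section~\ref{s:sparse} gives
a sparsity criterion that is uniform in them. It also attaches to each
point a conductor, which controls the ramification of its twist. Points of
large conductor are shown to be rare in Section~\ref{s:large}, but that
estimate loses a factor $B^\ve$. Section~\ref{s:small} removes the loss.
There the points with conductor of size $Q$ are arranged into families
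whose asymptotic behaviour sets in at height $Q^{O(1)}$. Applying the
estimate of Section~\ref{s:large} at that height bounds the sum of their
leading constants with a loss of only $Q^\ve$. In particular, we never
need a sharp bound for the number of twists, for instance of icosahedral
fields. We sieve each family in Section~\ref{s:sieve}, and we prove
Theorem~\ref{t:asymp} in Section~\ref{s:asymp}.

\section{Orbifolds and their universal covers}\label{s:orb}

From now on $\chi>0$. Let $n=[k:\QQ]$, let $\fo$ be the ring of integers
of $k$, let $\Gamma=\Gal(\bar k/k)$ and let $m=\max_bm_b$. We distinguish
two cases.

\medskip\noindent
\textbf{Case I.} \emph{All multiple fibres lie above a set of two
$k$-points.} A change of coordinates alters $H$ by a bounded factor, so we
may take this set to be $\cD=\{0,\infty\}$, where $(x_0:x_1)$ is
identified with $x_0/x_1$. We allow $m_0$ or $m_\infty$ to be $1$. Put
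$d=\gcd(m_0,m_\infty)$. Then $\theta(z)=z^d$ and $G=\mu_d$. We set
$(w_0,w_1)=(m_0/d,m_\infty/d)$.

\medskip\noindent
\textbf{Case II.} \emph{The set $\cD=\{b:m_b>1\}$ consists of two
conjugate points, or of three points.} The geometric orbifold fundamental
group is then a cyclic group or a spherical triangle group, of order
$d=2/\chi$. The universal cover has genus zero and ramification index
$m_b$ above each $b$. Mark a point on it above a $k$-point outside $\cD$.
The marked cover is unique up to unique isomorphism, so it descends to
$k$ together with the marked point. This gives $\theta:\PP^1\to\PP^1$ over
$k$, with a $\Gamma$-stable deck group $G\subset\PGL_2(\bar k)$. We set
$(w_0,w_1)=(1,1)$.

\medskip
In both cases $\#G=d$ and $\gcd(w_0,w_1)=1$. Writing $r=\#\cD$, we have
\begin{equation}\label{eq:chi}
\chi=2-r+\sum_{b\in\cD}\frac1{m_b}=\frac1{dw_0}+\frac1{dw_1}.
\end{equation}
The ramification index $e_b$ of $\theta$ above $b$ divides $m_b$.

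Let $\Sigma_0\subset\PP^1(\bar k)$ consist of $\cD$ and the points with
singular fibre. Put $U=\PP^1\setminus\Sigma_0$ and
$\Sigma=\theta^{-1}(\Sigma_0)$. Let $X'\to\PP^1$ be the normalised
pullback of $\pi$ along $\theta$. Its geometric fibres outside $\Sigma$
are smooth and connected. If $\theta(c)=b$, then by Abhyankar's lemma a
component of $X'_c$ above a component of $X_b$ of multiplicity $a$ has
multiplicity $a/\gcd(a,e_b)$. Hence the least multiplicity in $X'_c$ is
$m_b/e_b$, and the set $I'_c$ of components attaining it is the preimage
of $I_b$. Fix a finite Galois extension $L/k$ over which the elements of
$G$, the points $c\in\Sigma$ and the components of these $X'_c$ are all
defined.

A cocycle $v:\Gamma\to G$ defines the \emph{twisted action}
$\sigma*z=v_\sigma\sigma(z)$ on $\PP^1(\bar k)$ and on $X'(\bar k)$. This
is the Galois action belonging to $C_v$ and $X_v$. If $x\in U(k)$ and
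$\theta(y)=x$, there is a unique cocycle whose twisted action fixes $y$.
Its class $v(x)$ is the unique class $v$ with $x\in\theta_v(C_v(k))$. The
field $L(y)$ is Galois over $k$ and depends only on $v(x)$, since it is
cut out by the restriction of the cocycle to $\Gal(\bar k/L)$.

For $\sigma\in\Gamma$, let $\omega_v(\sigma)$ be the number of
$c\in\Sigma$ such that the twisted action of $\sigma$ fixes $c$ but fixes
no member of $I'_c$.

\begin{lemma}\label{l:mean}
The mean value of $\omega_v$ on $\Gamma$ is $\Delta(\pi_v)$, and it takes
finitely many values as $v$ varies. If $v$ maps $\Gal(\bar k/L)$ onto
$G$, then $\Delta(\pi_v)\geq\Delta(\pi)$.
\end{lemma}

\begin{proof}
Suppose that $c$ lies above the closed point $D'$ of $C_v$. Its stabiliser
has index $\deg D'$, so $c$ contributes
$(1-\delta_{D'}(\pi_v))/\deg D'$ to the mean. Summing over $c$ gives
$\Delta(\pi_v)$. The mean depends only on the image of the homomorphism
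\[
\Gamma\to G\rtimes\Gal(L/k),\qquad\sigma\mapsto(v_\sigma,\sigma),
\]
and so it takes finitely many values.

Under the last hypothesis this homomorphism is surjective. Let
$b\in\Sigma_0$ lie above $D$, and let $c\in\theta^{-1}(b)$ lie above $D'$.
Since $G$ is transitive on $\theta^{-1}(b)$, the stabiliser of $c$ maps
onto the stabiliser of $b$ in $\Gal(L/k)$. An element with a fixed point
in $I'_c$ maps to one with a fixed point in $I_b$. Thus
$\delta_{D'}(\pi_v)\leq\delta_D(\pi)$, and we sum over $D$.
\end{proof}

\section{A sparsity criterion}\label{s:sparse}

Fix integral ideals $\fc_1,\dots,\fc_h$ representing the class group of
$k$. Let $S$ be a finite set of primes containing those that ramify in $L$
or divide $d\fc_1\cdots\fc_h$. We take $S$ so large that the following
hold away from $S$.
\begin{itemize}
\item $\pi$ extends to a morphism $\cX\to\PP^1$ on a smooth proper model.
For $b\in\Sigma_0$, the pullback of the closure of $b$ has no vertical
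component.
\item The points of $\Sigma_0$ have distinct reductions, and so do the
points of $\Sigma$.
\item $\theta$ and the elements of $G$ have good reduction, and $\theta$
is \'etale outside the closure of its branch locus.
\end{itemize}

For each $\fp\notin S$ fix an embedding $\bar k\subset\bar k_\fp$ and a
Frobenius element $\sigma_\fp\in\Gamma$. Let $\fO$ be the ring of integers
of the maximal unramified extension $k_\fp^{\mathrm{nr}}$, a field that
contains $L$. For points $x,x'\in\PP^1(\fO)$ with primitive coordinates,
put
\[
i_\fp(x,x')=\ord_\fp(x_0x_1'-x_1x_0').
\]

The next result is a variant of the criteria in \cite[\S2]{LS} and
\cite[\S5]{BLS}. What matters here is that $S$ does not depend on the
twist. Part (a) underlies the descent of Darmon and Granville \cite{DG}.

\begin{lemma}\label{l:sparse}
Let $\fp\notin S$, let $x\in U(k)$ and let $\theta(y)=x$.
\begin{enumerate}
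\item[(a)] $L(y)$ is unramified at $\fp$ if and only if
$e_b\mid i_\fp(x,b)$ for all $b\in\Sigma_0$. In that case, if $y$ is
congruent to $c\in\Sigma$ and $b=\theta(c)$, then
$i_\fp(x,b)=e_b\,i_\fp(y,c)$.
\item[(b)] If $X_x(k_\fp)\neq\emptyset$ and $b\in\Sigma_0$, then
$i_\fp(x,b)$ is a non-negative integer combination of the multiplicities
of the components of $X_b$.
\item[(c)] If moreover $i_\fp(x,b)=m_b$, then $y$ is congruent to a unique
$c\in\Sigma$. Under the twisted action that fixes $y$, the element
$\sigma_\fp$ fixes $c$ and a member of $I'_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work over $\fO$. Let $t$ and $z$ be local equations for the closures of
$b$ and of a point $c$ above it. Then $t$ is a unit times $z^{e_b}$. As
$e_b$ is invertible, \'etale locally we may assume that $t=z^{e_b}$. Since
$\theta$ is \'etale away from the closure of $\Sigma$, part (a) follows.

A $k_\fp$-point of $X_x$ extends to an integral point $P$ of $\cX$. The
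local ring of $\cX_\fO$ at the closed point of $P$ is regular, hence
factorial. If $i_\fp(x,b)>0$, then in this ring $t=u\prod_jg_j^{a_j}$.
Here $u$ is a unit, the $g_j$ define the closures of those components of
$X_b$ that pass through the point, and the $a_j$ are their multiplicities.
Thus
\[
i_\fp(x,b)=\sum_ja_j\ord_\fp g_j(P),
\]
which proves (b).

If this sum equals $m_b$, there is a single factor $g$. Its exponent is
$m_b$, and $\ord_\fp g(P)=1$. Let $\cX'$ be the normalised pullback of
$\cX_\fO$ along $\theta$. By (a), the pair $(P,y)$ defines a point
$P'\in\cX'(\fO)$. \'Etale locally, the pullback is given by
$z^{e_b}=ug^{m_b}$. Its normalisation is obtained by adjoining
$z/g^{m_b/e_b}$, which is an $e_b$th root of a unit. So $\cX'\to\cX_\fO$
is \'etale at the closed point of $P'$, and there $z$ is a unit times
$g^{m_b/e_b}$.

Since $\ord_\fp g(P')=1$, the element $g$ is not in the square of the
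maximal ideal, and so it is prime. Hence the closure of exactly one
component of $X'_c$ meets $P'$, and this component belongs to $I'_c$. The
twisted action of $\sigma_\fp$ on $\cX'$ fixes $P'$. It therefore fixes
$c$ and this component.
\end{proof}

Let $\cL$ be the set of $x\in U(k)$ whose fibre is everywhere locally
soluble. By part (b), it is contained in the set of Campana points
\[
\cC=\{x\in U(k): i_\fp(x,b)=0\text{ or }i_\fp(x,b)\geq m_b,
\text{ for all }\fp\notin S,\ b\in\cD\}.
\]

\begin{defin}
The \emph{conductor} $\fq(x)$ of $x\in U(k)$ is the product of the primes
$\fp\notin S$ such that $m_b\nmid i_\fp(x,b)$ for some $b\in\cD$. We put
$q(x)=\Nm\fq(x)$.
\end{defin}

\begin{rem}\label{r:cond}
Suppose that $e_b=m_b$ for all $b$, as holds in Case II and in
Theorem~\ref{t:asymp}. By Lemma~\ref{l:sparse}(a), $\fq(x)$ is then the
product of the primes outside $S$ that ramify in $L(y)$. So it depends
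only on $v(x)$. By Hermite's theorem, only finitely many classes $v(x)$
have conductor of norm below a given bound.
\end{rem}

\section{Points of large conductor}\label{s:large}

The aim of this section is the following estimate.

\begin{prop}\label{p:tail}
For $1\leq Q\leq B^\chi$ and $\ve>0$ we have
\[
\#\{x\in\cC:H(x)\leq B,\ q(x)\geq Q\}\ll B^{\chi+\ve}Q^{-1/m}.
\]
\end{prop}

Let $\rad(x)$ be the norm of the product of the primes $\fp\notin S$ with
$i_\fp(x,b)>0$ for some $b\in\cD$. The next lemma contains our only use of
Vojta's inequality. The principle that this inequality forces rational
points apart, and so limits their number, is due to McKinnon \cite{Mc}. An
iterated blow-up of the kind used below also appears in \cite{El}.

\begin{lemma}\label{l:rad}
For $B\geq2$, $Y\geq1$ and $\ve>0$ we have
\[
\#\{x\in U(k):B/2<H(x)\leq B,\ \rad(x)\leq B^{r-2}Y\}\ll(BY)^\ve Y.
\]
\end{lemma}

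\begin{proof}
Suppose first that $r=2$. Let $u$ be a function of degree one on $\PP^1_L$
whose zero and pole form $\cD$. There are $O(Y)$ possibilities for the
ideal whose norm is $\rad(x)$. Given this ideal, $u(x)$ has height
$B^{O(1)}$ and is a unit away from its prime factors and a fixed finite
set. Rankin's trick leaves $O((BY)^\ve)$ possibilities for the fractional
ideal generated by $u(x)$. Each has $O((\log 2B)^{O(1)})$ generators of
height $B^{O(1)}$, and this suffices.

Now let $r=3$, and fix an integer $s>2+2/\ve$. On $V_0=(\PP^1)^s$ let
$D_0$ be the sum of the pullbacks of $\cD$ under the projections. Let
$V_1$ be the blow-up of $V_0$ at the points $(b,\dots,b)$ with $b\in\cD$,
and let $D_1$ be the reduced preimage of $D_0$. Since $s$ branches of
$D_0$ pass through each centre, $K_{V_1}+D_1$ is the pullback of
$K_{V_0}+D_0$.

If $t$ is a local parameter at $b$, then $V_1$ has a chart with
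coordinates $t_1,t_2/t_1,\dots,t_s/t_1$. In this chart the strict
transform of the small diagonal is given by
\begin{equation}\label{eq:diag}
t_2/t_1=\dots=t_s/t_1=1.
\end{equation}
So it meets $D_1$ transversally and only at smooth points. Blow up this
curve to obtain $\beta:V\to V_0$, with new exceptional divisor $E$. The
pullback $D$ of $D_1$ is a normal crossings divisor, everything is defined
over $k$, and
\[
K_V+D=\beta^*(K_{V_0}+D_0)+(s-2)E.
\]

Apply Vojta's inequality with $A=\beta^*\mathcal O(1,\dots,1)$, enlarging
the exceptional set $W$ to contain $D$ and $E$. Let $x_1,\dots,x_s$ belong
to the set being counted, and suppose that they define a point
$P\notin W$. Then
\[
h_{K_V+D}(P)=s(r-2)\log B+(s-2)h_E(P)+O(1),
\]
while
\[
N_S^{(1)}(D,P)\leq\sum_i\log\rad(x_i)+O(1)\leq s\log(B^{r-2}Y)+O(1).
\]
It follows that
\begin{equation}\label{eq:hE}
h_E(P)\leq\frac{s}{s-2}\log(YB^\ve)+O(1).
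\end{equation}

Fix $\fp\notin S$ that splits completely in $L$. Put
$\nu(x)=\max_{b\in\cD}i_\fp(x,b)$, so that $\nu(x)\ll\log B$. For
$j\geq1$, call $x$ and $x'$ equivalent if $i_\fp(x,x')\geq j+\nu(x)$. This
is an equivalence relation, and our points fall into
$O((\Nm\fp)^j\log B)$ classes. If $x_1,\dots,x_s$ are equivalent, then the
corresponding point of $V_1$ satisfies the equations of the strict
transform of the diagonal modulo $\fp^j$. This follows from
\eqref{eq:diag} when $\nu(x_1)>0$, and is clear otherwise. Hence
$h_E(P)\geq j\log\Nm\fp-O(1)$ if $P\notin W$.

We can choose $j$ with $(\Nm\fp)^j\ll(YB^\ve)^{s/(s-2)}$ so that this
contradicts \eqref{eq:hE}. Every $s$-tuple from one class then lies in the
fixed proper closed set $\beta(W)$. A non-zero polynomial cannot vanish on
the $s$th power of a set whose size exceeds its degree, so each class has
$O(1)$ elements. The lemma follows on redefining $\ve$.
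\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tail}]
Evaluating at $x$ a binary form that defines the closed point
$D\subset\cD$ gives
\[
\sum_{\fp\notin S}\sum_{b\in D}i_\fp(x,b)\log\Nm\fp
\leq\deg D\cdot\log H(x)+O(1).
\]
Divide by $m_b$ and sum over $D$. For $x\in\cC$, each non-zero ratio
$i_\fp(x,b)/m_b$ is at least $1$, and it is at least $1+1/m$ when
$\fp\mid\fq(x)$. By \eqref{eq:chi} we obtain
\[
\rad(x)\,q(x)^{1/m}\ll H(x)^{r-2+\chi}.
\]
Now apply Lemma~\ref{l:rad} to each dyadic range of heights, with $Y$ a
constant multiple of $B^\chi Q^{-1/m}$.
\end{proof}

\section{Points of small conductor}\label{s:small}

Let $Q\geq2$ be a power of $2$ and put
$\cC_Q=\{x\in\cC:Q/2\leq q(x)<Q\}$. We call an algebraic integer
\emph{small} if all its conjugates have modulus at most $Q^{O(1)}$. The
implied exponents depend only on $k$ and $\pi$. For
$a\in k_\infty=k\otimes_\QQ\RR$, let $\|a\|$ be the largest modulus of $a$
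at an archimedean place. Volumes in $k_\infty^2$ are normalised so that
$\fo^2$ has covolume $1$.

\subsection{Packets}

\begin{defin}
A \emph{packet} of level $Q$ consists of the following data.
\begin{enumerate}
\item[(i)] A Galois extension $K/\QQ$ containing $L$, of degree $O(1)$ and
with discriminant $|d_K|\leq Q^{O(1)}$.
\item[(ii)] A non-singular $2\times2$ matrix $A$ with small entries in
$K$, diagonal in Case I, and binary forms $f_0,f_1$ of degree $d$ with
small coefficients in $\fo$, such that $\theta\circ A=(f_0:f_1)$.
\item[(iii)] A positive integer $M\leq Q^{O(1)}$ divisible by $d_K$, by
$\det A$ and by the primes of $S$, and a class $\tau\in(\fo/M\fo)^2$.
\item[(iv)] A real number $\lambda$ with $1\leq\lambda\leq Q^{O(1)}$.
\end{enumerate}
\end{defin}

The \emph{class} of the packet is that of the cocycle
$v_\sigma=A\sigma(A)^{-1}\in G$. The map $A$ identifies $\PP^1_k$ with
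$C_v$. For $\bt=(t_0,t_1)$ we put
\[
F_i(\bt)=f_i(t_0^{w_0},t_1^{w_1}),\qquad
\phi(\bt)=(F_0(\bt):F_1(\bt)).
\]
If $\bt\in\fo^2$ and $\phi(\bt)\in U(k)$, then $v(\phi(\bt))$ is the class
of the packet. We also put
\begin{align*}
\cR(B)&=\{\bt\in k_\infty^2:\|F_0(\bt)\|,\|F_1(\bt)\|\leq(\lambda B)^{1/n}\},\\
\cT(B)&=\{\bt\in\fo^2\cap\cR(B):\bt\neq\mathbf 0,\ \bt\equiv\tau\bmod M\}.
\end{align*}
The \emph{mass} of the packet is $\mu=M^{-2n}\vol\cR(1)$. Finally, let
$\gamma=1/(ndw_0w_1)$.

\begin{lemma}\label{l:count}
We have $Q^{-O(1)}\leq\mu\leq Q^{O(1)}$. For $B\geq1$ and any positive
integer $\ell$, each class modulo $M\ell$ above $\tau$ contains
\[
\ell^{-2n}\mu B^\chi+O(Q^{O(1)}B^{\chi-\gamma})
\]
elements of $\cT(B)$.
\end{lemma}

\begin{proof}
The resultant of $f_0$ and $f_1$ is small and non-zero, so each of its
conjugates has modulus at least $Q^{-O(1)}$. Hence $\cR(1)$ lies in a ball
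of radius $Q^{O(1)}$. It clearly contains a ball of radius $Q^{-O(1)}$,
which gives the bounds for $\mu$.

The region $\cR(B)$ is obtained from $\cR(1)$ on scaling $t_i$ by
$B^{1/(ndw_i)}$. By \eqref{eq:chi} its volume is $B^\chi\vol\cR(1)$. Use
coordinates given by an integral basis of $\fo$. Then each projection of
$\cR(B)$ to a proper coordinate subspace has volume at most
$Q^{O(1)}B^{\chi-\gamma}$. Davenport's lemma \cite{Da} states that, for a
compact region defined by boundedly many polynomial inequalities of
bounded degree, the number of integer points differs from the volume by
$O(1)$ times one plus the largest volume of such a projection. We apply it
to a translate of $(M\ell)^{-1}\cR(B)$.
\end{proof}

The main result of this section is as follows.

\begin{prop}\label{p:cover}
There is a finite collection of packets of level $Q$ with the following
properties.
\begin{enumerate}
\item[(a)] For each $B\geq1$, every $x\in\cC_Q$ with $H(x)\leq B$ equals
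$\phi(\bt)$ for one of the packets and some $\bt\in\cT(B)$.
\item[(b)] The sum of the masses is $O(Q^{-1/(2m)})$.
\end{enumerate}
\end{prop}

\subsection{Proof in Case I}

Here we write $m_1$ for $m_\infty$. Let $x\in\cC_Q$ have height at most
$B$. By Dirichlet's unit theorem we can write $x=(x_0:x_1)$, where
$x_0,x_1$ generate one of the $\fc_j$ and $\|x_i\|\ll B^{1/n}$. Factor
$x_i\fo=\fa_i\mathfrak t_i^{m_i}$ into integral ideals, where
\[
\ord_\fp\fa_i\in[0,m_i)\quad(\fp\in S),\qquad
\ord_\fp\fa_i\in\{0\}\cup(m_i,2m_i)\quad(\fp\notin S).
\]
The primes outside $S$ that divide $\fa_0\fa_1$ are those of $\fq(x)$, so
$\Nm\fa_i\ll Q^{2m}$.

Choose a generator $t_i$ of $\mathfrak t_i\fc_{j_i}$, for a suitable
$j_i$. Fix a positive integer $\kappa$ divisible by every $\fc_j^m$, and
put $a_i=\kappa x_it_i^{-m_i}\in\fo$. After multiplying $t_i$ by a unit,
all conjugates of $a_i$ have modulus $\asymp(\Nm\fa_i)^{1/n}$. This leaves
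$O(1)$ possibilities for $a_i$ when $\fa_i$ is given.

For each pair $(a_0,a_1)$ take $A=\operatorname{diag}(a_0^{1/d},a_1^{1/d})$
and $f_i=a_iz_i^d$. Let $K$ be the Galois closure of
$L(a_0^{1/d},a_1^{1/d})$ over $\QQ$. Take one value of $M$ as in (iii),
every class $\tau$, and a large constant $\lambda$. Since
$F_i(\bt)=\kappa x_i$, part (a) holds.

The packets belonging to one pair have total mass
\[
\vol\cR(1)\ll(\Nm\fa_0)^{-1/m_0}(\Nm\fa_1)^{-1/m_1}.
\]
Multiply this by $(2q(x)/Q)^{1/(2m)}\geq1$ and sum over $\fa_0,\fa_1$. The
result is
\[
\ll Q^{-1/(2m)}\prod_{\fp\notin S}
\Big(1+O\big((\Nm\fp)^{-1-1/(2m)}\big)\Big)\ll Q^{-1/(2m)},
\]
which proves (b).

\subsection{Proof in Case II}

We first need a parametrisation whose size is controlled by the conductor,
however large the known point on the twist may be.

\begin{lemma}\label{l:model}
If $x\in\cC_Q$, then $v(x)$ is the class of some data $K,A,f_0,f_1$ as in
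\textup{(i)} and \textup{(ii)}.
\end{lemma}

\begin{proof}
Let $\theta(y)=x$ and let $v$ be the cocycle attached to $y$. Let $K$ be
the Galois closure of $L(y)$ over $\QQ$. It has bounded degree and is
unramified outside a fixed set and the primes dividing $q(x)$. Hence
$|d_K|\leq Q^{O(1)}$. By Minkowski's theorem, $K$ has a $\QQ$-basis of
small integers.

Let $\Gal(K/k)$ act on the space of $2\times2$ matrices over $K$ of trace
zero by $\sigma*\xi=v_\sigma\sigma(\xi)v_\sigma^{-1}$. The invariants form
a $k$-vector space of dimension three. It is spanned by the sums
$\sum_\sigma\sigma*(\alpha\xi)$, where $\alpha$ runs over the small basis
and $\xi$ over a fixed basis of trace zero matrices. Since the $v_\sigma$
lie in the fixed finite group $G$, it has a basis of height $Q^{O(1)}$.

In this basis the determinant is a non-singular ternary quadratic form
over $k$, of height $Q^{O(1)}$. Sending a nilpotent matrix to its kernel
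identifies the associated conic with $C_v$, so the form is isotropic. An
isotropic quadratic form over $k$ has a zero whose height is polynomially
bounded in that of the form, by Raghavan's extension \cite{Ra} of a
theorem of Cassels. Drawing lines through such a zero, we obtain three
distinct points of $C_v(k)\subset\PP^1(K)$ of height $Q^{O(1)}$.

Let $A\in\PGL_2(K)$ send $0,1,\infty$ to these points. Then $A$ has height
$Q^{O(1)}$. The maps $v_\sigma\sigma(A)$ and $A$ agree at $0,1,\infty$,
so they are equal. Hence $\theta\circ A$ is defined over $k$, and it
remains to clear denominators.
\end{proof}

By Remark~\ref{r:cond}, the points of $\cC_Q$ have finitely many classes
$v$, each with a well defined conductor $\fq$. For each class choose one
set of data as in Lemma~\ref{l:model}, and let $R$ be the resultant of
$f_0,f_1$. Choose one $M$ as in (iii) which is also divisible by
$R\,\fq^m(\fc_1\cdots\fc_h)^{d+1}$.

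Call $\bt\in\fo^2$ \emph{reduced} if $t_0,t_1$ generate one of the
$\fc_j$. In that case the ideal $\fg=(F_0(\bt),F_1(\bt))$ divides
$R\fc_j^d$. Thus $\fg\fq^m\mid M$, and $\fg$ depends only on $\bt$ modulo
$M$. We take one packet for each class $\tau$ that contains a reduced
vector $\bt$ with $\phi(\bt)\in\cC$. We put $\lambda=\kappa\Nm\fg$, for a
large constant $\kappa$.

Any $x\in\cC_Q$ of class $v$ is $\phi(\bt)$ for a reduced $\bt$, and
\begin{equation}\label{eq:height}
H(\phi(\bt))=\frac1{\Nm\fg}\prod_{\iota:k\to\mathbb C}\max_i|\iota F_i(\bt)|.
\end{equation}
Multiplying $\bt$ by a unit, we can make the $n$ factors equal up to
bounded ratios. If $\kappa$ is large enough, this proves (a).

We shall deduce (b) from Proposition~\ref{p:tail}. Let $\cT^*(B)$ be the
set of $\bt\in\cT(B)$ such that $\phi(\bt)\in U(k)$ and $t_0,t_1$ have no
common prime factor $\fp\nmid M$.

\begin{lemma}\label{l:star}
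The packets just constructed have the following properties.
\begin{enumerate}
\item[(a)] If $\bt\in\cT^*(B)$, then $\phi(\bt)\in\cC_Q$ and
$H(\phi(\bt))\leq\kappa B$.
\item[(b)] Each $x$ arises in this way from $O((\log 2BQ)^{O(1)})$ pairs
consisting of a packet and a vector $\bt\in\cT^*(B)$.
\item[(c)] There is a constant $C$ such that $\#\cT^*(B)\gg\mu B^\chi$
whenever $B\geq Q^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\bt'\equiv\tau$ be reduced, with $\phi(\bt')\in\cC$, and let its
coordinates generate $\fc_j$. We have $\ord_\fp M>\ord_\fp\fc_j$ for all
$\fp\mid M$. So $t_0,t_1$ also generate $\fc_j$, and the height bound
follows from \eqref{eq:height}. The point $\phi(\bt)$ has class $v$, hence
conductor $\fq$. It therefore satisfies the condition defining $\cC$ at
all $\fp\nmid\fq$. For $\fp\mid\fq$ we have
$i_\fp(\phi(\bt),\phi(\bt'))\geq m$, since $\fg\fq^m\mid M$. So the
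condition at $\fp$ is inherited from $\phi(\bt')$.

(b) The point $x$ determines $v$, and so $f_0,f_1$ and $M$. There are at
most $d$ possibilities for $(t_0:t_1)$, and each determines the reduced
vector $\bt$ up to a unit. As $\|t_i\|\leq(BQ)^{O(1)}$, the number of
possible units is $O((\log 2BQ)^{O(1)})$. Finally $\bt$ determines $\tau$.

(c) The set $\cT(B)$ lies in a ball of radius $T$, where
$T^{2n}\leq Q^{O(1)}B^\chi$. For any ideal $\fd$, this ball contains
$O(T^{2n}/(\Nm\fd)^2)$ non-zero vectors with coordinates in $\fd$, because
non-zero elements $a\in\fd$ satisfy $\|a\|\geq(\Nm\fd)^{1/n}$. The vectors
with $\phi(\bt)\notin U(k)$ lie on $O(1)$ lines, so there are $O(T^n)$ of
them.

Detect the coprimality condition by M\"obius inversion over ideals $\fd$
coprime to $M$. We use Lemma~\ref{l:count} with $\ell=\Nm\fd$ when
$\Nm\fd\leq Y$, and the preceding bound otherwise. This gives
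\[
\#\cT^*(B)=\mu B^\chi\prod_{\fp\nmid M}\Big(1-\frac1{(\Nm\fp)^2}\Big)
+O\Big(Q^{O(1)}\Big(\frac{B^\chi}{Y}+Y^{2n+1}B^{\chi-\gamma}+B^{\chi/2}\Big)\Big).
\]
The product is at least $1/\zeta_k(2)$, and $\mu\geq Q^{-O(1)}$. We
conclude on taking $Y=B^{\gamma/(2n+2)}$.
\end{proof}

We may assume that $C\geq1/\chi$. Put $B_0=Q^C$ and sum
Lemma~\ref{l:star}(c) over the packets. By parts (a) and (b) of that lemma
and Proposition~\ref{p:tail},
\[
B_0^\chi\sum\mu
\ll(\log 2Q)^{O(1)}\,\#\{x\in\cC_Q:H(x)\leq\kappa B_0\}
\ll B_0^{\chi+\ve}Q^{-1/m}.
\]
The constant $C$ does not depend on $\ve$, so we may take $\ve=1/(2mC)$.
This completes the proof of Proposition~\ref{p:cover}.

\section{Multiple fibres via an upper bound sieve}\label{s:sieve}

\subsection{Density of primes}

Consider a packet of level $Q$, with cocycle $v$. Then $\omega_v$ is a
class function on $\Gal(K/k)$, bounded by $\#\Sigma$. For $\fp\nmid M$ we
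write $\omega(\fp)=\omega_v(\sigma_\fp)$. Since $K$ varies, we need
Chebotarev's theorem with some uniformity.

\begin{lemma}\label{l:cheb}
Let $\ve>0$ and put $z_0=\exp(C_\ve Q^\ve)$, with $C_\ve$ sufficiently
large. Then $z_0>M$, and for $z\geq z_0$ we have
\[
\sum_{z_0<\Nm\fp\leq z,\ \fp\nmid M}\frac{\omega(\fp)}{\Nm\fp}
=\Delta(\pi_v)\log\frac{\log z}{\log z_0}+O(1).
\]
\end{lemma}

\begin{proof}
The first claim is clear. By Lagarias and Odlyzko \cite[Thm.~1.3]{LO}, the
error term in Chebotarev's theorem for $K/k$, counting primes of norm up
to $u$, is
\[
O\big(u^\beta+u\exp(-c\sqrt{\log u})\big)
\qquad\text{if }\log u\geq10[K:\QQ](\log|d_K|)^2.
\]
Here $c>0$ depends only on $[K:\QQ]$, and $\beta$ is the possible
exceptional zero of $\zeta_K$. As $K/\QQ$ is Galois, Stark \cite{St} shows
that $\beta$ is a zero of the zeta function of a quadratic subfield.
Siegel's theorem then gives $1-\beta\gg Q^{-\ve/2}$. Hence
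$(1-\beta)\log u\gg\sqrt{\log u}$ for $u\geq z_0$, and in this range the
error term is $O(u/(\log u)^2)$. The result follows from
Lemma~\ref{l:mean} and partial summation.
\end{proof}

\subsection{Application of the sieve}

\begin{lemma}\label{l:sieve}
There is a constant $\eta>0$ with the following property. For any packet
of level $Q\leq B^\eta$, with class $v$ and mass $\mu$, and any $\ve>0$,
\[
\#\{\bt\in\cT(B):\phi(\bt)\in\cL\}
\ll Q^\ve\mu\,\frac{B^\chi}{(\log B)^{\Delta(\pi_v)}}.
\]
\end{lemma}

\begin{proof}
Let $\fp\nmid M$ and put $y(\bt)=A(t_0^{w_0}:t_1^{w_1})$. This point lies
above $\phi(\bt)$ and is fixed by the twisted action. Let $c\in\Sigma$ be
counted by $\omega(\fp)$, and let $b=\theta(c)$. Consider the condition
\begin{equation}\label{eq:bad}
\bt\not\equiv\mathbf 0\bmod\fp
\quad\text{and}\quad i_\fp(y(\bt),c)=m_b/e_b .
\end{equation}
By parts (a) and (c) of Lemma~\ref{l:sparse}, it cannot hold when
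$\phi(\bt)\in\cL$.

We claim that \eqref{eq:bad} depends only on $\bt$ modulo $\fp^2$ and has
density $(\Nm\fp-1)^2/(\Nm\fp)^3$. The map $A$ has good reduction at
$\fp$. Moreover $A^{-1}c\in\PP^1(k_\fp)$, since this point is unramified
and fixed by $\sigma_\fp$. In Case II we have $m_b=e_b$, so the condition
says that $\bt$ is primitive at $\fp$ and that a given primitive linear
form in $\bt$ has valuation $1$. The same is true in Case I when
$c\in\{0,\infty\}$, the linear form being $t_0$ or $t_1$. For any other
$c$ in Case I, the condition says that $t_0,t_1$ are units and
\[
\ord_\fp(t_0^{w_0}t_1^{-w_1}-A^{-1}c)=1.
\]
Here $A^{-1}c$ is a unit. As $\gcd(w_0,w_1)=1$, the monomial
$t_0^{w_0}t_1^{-w_1}$ is equidistributed in $(\fo/\fp^2)^\times$. The
claim follows in each case. The conditions for different $c$ are mutually
exclusive.

For a rational prime $p>z_0$, exclude the classes modulo $p^2$ that
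satisfy \eqref{eq:bad} for some $\fp\mid p$ and some $c$ counted by
$\omega(\fp)$. Their density is
\[
g(p)=\sum_{\Nm\fp=p}\frac{\omega(\fp)}{p}+O\Big(\frac1{p^2}\Big).
\]
In particular $g(p)\ll1/p$ and $g(p)\leq1/2$, uniformly in the packet.
Extend $g$ multiplicatively. If $\ell$ is a product of distinct primes
exceeding $z_0$, then by Lemma~\ref{l:count} the number of
$\bt\in\cT(B)$ excluded at every $p\mid\ell$ is
\[
g(\ell)\mu B^\chi+O(\ell^{4n}Q^{O(1)}B^{\chi-\gamma}).
\]

We apply the upper bound sieve \cite[Fundamental Lemma~6.3]{IK}, with both
the level and the sifting limit equal to $z=B^{\gamma/(8n+2)}$. The sieve
has bounded dimension, so the number of surviving vectors is
\[
\ll\mu B^\chi\prod_{z_0<p<z}(1-g(p))+Q^{O(1)}B^{\chi-\gamma/2}.
\]
If $\eta$ is small enough, independently of $\ve$, the second term is
$O(\mu B^{\chi-\gamma/4})$. The product is
$O((\log z_0/\log z)^{\Delta(\pi_v)})$. This follows from
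Lemma~\ref{l:cheb} if $z\geq z_0$, and is trivial otherwise. Since
$\Delta(\pi_v)\leq\#\Sigma$, the lemma follows on redefining $\ve$.
\end{proof}

\subsection{Completion of the upper bounds}

\begin{prop}\label{p:all}
There is a constant $\delta>0$ with the following property. Let
$\cV\subset H^1(k,G)$ be non-empty and put
$\Delta(\cV)=\min_{v\in\cV}\Delta(\pi_v)$. For $B\geq3$ and $Q_0\geq1$,
\[
\#\{x\in\cL:H(x)\leq B,\ v(x)\in\cV,\ q(x)\geq Q_0\}
\ll\frac{Q_0^{-\delta}B^\chi}{(\log B)^{\Delta(\cV)}}+B^{\chi-\delta}.
\]
\end{prop}

\begin{proof}
We may assume that $\eta\leq\chi$ and that $B$ is large. By
Proposition~\ref{p:tail}, the points with $q(x)\geq B^\eta/2$ contribute
$O(B^{\chi-\eta/(2m)})$. Every other point lies in some $\cC_Q$ with
$Q_0<Q\leq B^\eta$. Cover $\cC_Q$ as in Proposition~\ref{p:cover}, and
apply Lemma~\ref{l:sieve} with $\ve=1/(4m)$ to the packets whose class
lies in $\cV$. The contribution of $\cC_Q$ is
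\[
\ll Q^{-1/(4m)}\frac{B^\chi}{(\log B)^{\Delta(\cV)}}.
\]
It remains to sum over powers of $2$.
\end{proof}

\begin{rem}
Vojta's inequality enters only through Proposition~\ref{p:tail}, and only
when $r=3$. Suppose that all multiple fibres are divisible. Then
Lemma~\ref{l:sparse}(b) gives $q(x)=1$ for every $x\in\cL$. So only the
finitely many packets of level $2$ occur, and neither
Proposition~\ref{p:tail} nor Proposition~\ref{p:cover}(b) is needed.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The points outside $U$ contribute $O(1)$. Apply Proposition~\ref{p:all}
with $Q_0=1$, taking $\cV$ to be the set of admissible classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:thin}]
Let $\cV$ consist of the classes that map $\Gal(\bar k/L)$ onto $G$, and
put $Z=\{x\in U(k):v(x)\notin\cV\}$. Each $x\in Z$ lifts to an $L$-point
of $\PP^1/G'$, for some proper subgroup $G'\subset G$. Thus $Z$ is thin in
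$\PP^1(L)$, and so it is thin in $\PP^1(k)$ by \cite[Prop.~3.2.1]{Se}. In
particular $\cV$ is non-empty. Lemma~\ref{l:mean} gives
$\Delta(\cV)\geq\Delta(\pi)$, and we apply Proposition~\ref{p:all} with
$Q_0=1$.
\end{proof}

\section{Lower bounds and asymptotics}\label{s:asymp}

We adopt the hypotheses of Theorem~\ref{t:asymp}. Then $e_b=m_b$ for all
$b$, and $U$ is exactly the locus of smooth fibres. By
Remark~\ref{r:cond}, each admissible class $v$ has a conductor, whose norm
we denote by $q(v)$.

\begin{proof}[Proof of Theorem~\ref{t:asymp}]
(a) Put $\Phi(B)=B^\chi/(\log B)^{\Theta(\pi)}$ and fix $Q_0$. There are
finitely many admissible classes with $q(v)<Q_0$. By
Proposition~\ref{p:all} with $\cV=\{v\}$, those with
$\Delta(\pi_v)>\Theta(\pi)$ contribute $o(\Phi(B))$, and we put $c_v=0$
for them. A second application of Proposition~\ref{p:all} gives
\[
\sum_{q(v)<Q_0}c_v
\leq\liminf_{B\to\infty}\frac{\Nloc(\pi,B)}{\Phi(B)}
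\leq\limsup_{B\to\infty}\frac{\Nloc(\pi,B)}{\Phi(B)}
\leq\sum_{q(v)<Q_0}c_v+O(Q_0^{-\delta}).
\]
The partial sums are bounded, by Theorem~\ref{t:main}. The assertion
follows on letting $Q_0\to\infty$.

(b) Let $v$ be admissible, with $\Delta(\pi_v)=0$. We verify the
hypothesis of (a). By Lemma~\ref{l:mean}, $\omega_v$ vanishes identically.
Hence, for almost all $\fp$, every fibre of the reduction of $\pi_v$ above
a rational point has a geometrically irreducible component of multiplicity
one. By the Lang--Weil estimate and Hensel's lemma, the map
$X_v(k_\fp)\to C_v(k_\fp)$ is surjective for almost all $\fp$.

Let $w$ be one of the finitely many remaining places. The map $\pi_v$ is
smooth and proper above $U_v=\theta_v^{-1}(U)$. So the points with a
$k_w$-soluble fibre form an open and closed subset of $U_v(k_w)$. This
subset has finite boundary in $C_v(k_w)$, and it is non-empty because $v$
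is admissible.

Now $C_v\cong\PP^1$, and $(H\circ\theta_v)^\chi$ is an anticanonical
height attached to an adelic metric, since $d\chi=2$. For such a height
the rational points of $\PP^1$ have linear growth and are equidistributed
with respect to the associated Tamagawa measure \cite{Pe}. Thus
$N_v(B)\sim c_vB^\chi$ with $c_v>0$. Here we have used that all non-empty
fibres of $U_v(k)\to U(k)$ have the same cardinality, namely the number of
deck transformations of $\theta_v$ defined over $k$.

(c) Choose $k_0\supset L$ such that $X'$ has a $k_0$-point above $U$. Over
any number field containing $k_0$ the trivial class is admissible, and its
function $\omega_v$ vanishes. So $\Theta(\pi)=\min_v\Delta(\pi_v)=0$ over
this field, and (b) gives \eqref{eq:conj}.
\end{proof}

\begin{rem}\label{r:LS}
The conjecture of Loughran and Smeets is stated for smooth varieties, but
$\Delta(\pi_v)$ is unchanged on resolving $X_v$. Indeed, consider a
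component of multiplicity one above $c$ on the resolution. The proof of
Lemma~\ref{l:sparse}(c), with $\fO$ replaced by the local ring of this
component, shows that its image lies on a unique member of $I'_c$. This
assignment and the strict transform are Galois equivariant maps in
opposite directions. So a Galois element has a fixed point on one set of
components exactly when it has one on the other.

For admissible $v$ the conjecture therefore predicts that
$N_v(B)\gg B^\chi/(\log B)^{\Delta(\pi_v)}$. If this holds for one $v$
attaining $\Theta(\pi)$, then Theorem~\ref{t:main} gives the exact order
of magnitude of $\Nloc(\pi,B)$.
\end{rem}

\end{document}
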